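\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\HB}{\mathbf{H}}
\newcommand{\HC}{\mathcal{H}}
\newcommand{\DC}{\mathcal{D}}
\newcommand{\EC}{\mathcal{E}}
\newcommand{\GC}{\mathcal{G}}
\newcommand{\OC}{\mathcal{O}}
\newcommand{\PC}{\mathcal{P}}
\newcommand{\SC}{\mathcal{S}}
\newcommand{\LC}{\mathcal{L}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\tg}{\widetilde{\mathfrak{g}}}
\newcommand{\bo}{\mathfrak{b}}
\newcommand{\ta}{\mathfrak{t}}
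\newcommand{\tN}{\widetilde{\mathcal{N}}}
\newcommand{\ot}{\otimes}
\newcommand{\pb}{{}^p b}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\Wext}{W_{\mathrm{ext}}}

\title[Soergel's conjecture modulo $p$]{Soergel's Conjecture Modulo $p$ for Affine Weyl Groups\\ or: A Shortage of Bad Primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix an affine Weyl group. We prove that the primes for which the $p$-canonical basis of the Hecke algebra differs from the Kazhdan-Lusztig basis in length at most $L$ all divide an integer with polynomially many digits in $L$. Thus, for almost all primes $p$, Soergel's conjecture holds in characteristic $p$ up to length $p^\gamma$, where $\gamma$ is an absolute constant divided by the dimension of the corresponding simple group. The proof measures the simple objects of the affine Hecke category with an exact functor of polynomial size, built from local cohomology on the Grothendieck resolution.
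\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{{\bf Overview}}

Let $W$ be an affine Weyl group and $\HB$ its Hecke algebra. The Hecke category, presented by generators and relations in \cite{E,EW}, categorifies $\HB$. In characteristic zero its indecomposable objects have as characters the Kazhdan-Lusztig basis $\{b_w\}$. This is Soergel's conjecture, which for these groups is a classical theorem. In characteristic $p$ one obtains the \emph{$p$-canonical basis} $\{\pb_w\}$ instead \cite{JW}. For each $w$ the two agree when $p$ is large. In modular representation theory the relevant elements $w$ grow with $p$, so one needs to know how long the agreement lasts.

For the infinite dihedral group, Elias \cite{E} identifies the relevant idempotents with Jones-Wenzl projectors. Their denominators are known, and it follows that $\pb_w=b_w$ whenever $\ell(w)\le p$. For a general affine Weyl group no such formula for the idempotents is available. We show that a polynomial range exists nonetheless.

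Write $W=W_f\ltimes\Z\Phi$, where $\Phi$ is the root system of a simple algebraic group $G$.

\begin{thm}\label{main}
There is an absolute constant $c$ with the following property. For each $G$ there is a constant $K$, and for each $L\ge2$ a positive integer $D_L$ with
\[ \log D_L\le K\,L^{c\dim G}, \]
such that $\pb_w=b_w$ for every prime $p\nmid D_L$ and every $w\in W$ with $\ell(w)\le L$.
\end{thm}

\begin{cor}\label{almostall}
Let $0<\epsilon<1$ and $\gamma=\epsilon/(c\dim G)$.
\begin{enumerate}
\item For all but $O(x^\epsilon)$ primes $p\le x$, one has $\pb_w=b_w$ whenever $\ell(w)\le p^\gamma$.
\item For every sufficiently large prime $p$, one has $\pb_w=b_w$ whenever $\ell(w)\le(\log p)^\gamma$.
\end{enumerate}
\end{cor}

The two bases always part ways by length $O(p)$, see Remark \ref{upper}. So for almost all primes, the length of the first counterexample lies between two powers of $p$. The theorem concerns every element of $W$, with no restriction to a parabolic quotient or a cell. Geometrically, only polynomially many primes occur as torsion in the local intersection cohomology of the Schubert varieties of dimension at most $L$ in a given affine flag variety.

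We do not remove the exceptional primes from part (1), and we have made no attempt to optimize $c$ or $K$.

\subsection{{\bf Bott-Samelson bimodules are too big}}

The usual way to find bad primes is to decompose a Bott-Samelson bimodule. One computes its local intersection forms, which are integer matrices, and asks where their ranks drop. For a word of length $L$ these ranks can be exponential in $L$, so the minors are only known to have exponentially many digits. The closest earlier result we know is Fiebig's explicit bound on the exceptional primes \cite{Fie}, which is also governed by the size of a Bott-Samelson object. Estimates of this kind reach length about $\log p$ for most primes and about $\log\log p$ for all primes.

Williamson \cite{Wil} proved that bad primes can be exponentially large when the rank varies. Our question is the complementary one, in which the rank is fixed. It is the question behind Andersen's conjecture on tilting characters \cite{And}, which predicted agreement in the antispherical module up to length proportional to $p$. As Achar and Riche point out \cite{ARsurvey}, agreement for each $w$ and $p\gg0$ does not settle that conjecture. Indeed, Speyer and Williamson have found counterexamples for $SL_4$; see the discussion in \cite{EH}.

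\subsection{{\bf Measuring simple objects}}

We will not construct any idempotents. Soergel's conjecture can be detected on the simple objects of a highest weight category, and a simple object is the image of a single map $\Delta_w\to\nabla_w$ between Rouquier complexes. An exact functor $F$ to graded vector spaces turns this into a matrix, whose rank measures the simple object. The task is to find a functor $F$ which is exact, which distinguishes characters, and for which this matrix has polynomial size and entries with polynomially many digits.

Our functor lets the Hecke category act on vector bundles on the Grothendieck resolution $\tg$, pushes forward to $\g$, and takes local cohomology along a Borel subalgebra. It is exact because the preimage of the Borel subalgebra in the Springer resolution is paved by affine spaces of half dimension. It is small because a long Rouquier complex acts, up to boundedly many crossings at each end, by tensoring with a line bundle.

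Several ingredients are borrowed. The braid group action and the tilting bundle are due to Bezrukavnikov-Riche and Bezrukavnikov-Mirkovi\'c \cite{BR1,BM}. The passage to Soergel bimodules through the Kostant slice is found in \cite{Dodd,MR,BR2}. The idea that local cohomology along a half-dimensional subvariety is exact on perverse coherent sheaves is Koppensteiner's \cite{Kop}. Our criterion for Soergel's conjecture rests on modular Koszul duality \cite{AMRW}, and is in the spirit of the criteria in \cite{AR}.

All the coherent geometry takes place over $\Q$. What carries it to characteristic $p$ is the finite presentation of the Hecke category: an action is a finite list of matrices, and a finite list of matrices has a common denominator.

\subsection{Structure of the paper}

Chapter \ref{sec-hecke} fixes notation and gives the criterion. Chapter \ref{sec-groth} recalls the action on $\tg$. In chapter \ref{sec-functor} we construct the functor, and in chapter \ref{sec-small} we bound the matrices. Chapter \ref{sec-proof} contains the proof of the theorem and some consequences.

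\section{The Hecke category and its simple objects}\label{sec-hecke}

\subsection{{\bf Notation}}

Let $G\supset B\supset T$ be split, simple and simply connected over $\Q$, with Lie algebras $\g\supset\bo\supset\ta$. The roots of $B$ are negative. Let $X$ be the weight lattice, $r$ the rank, $N$ the number of positive roots, and $d=\dim G=2N+r$. Fix a norm $|\cdot|$ on $X$. Constants implied by $O(\cdot)$ may depend on $G$.

Let $S$ be the set of simple reflections of $W$, with affine reflection $s_0$. Let $\Wext=W_f\ltimes X$, and let $\Omega$ be its subgroup of elements of length zero. The braid group of $\Wext$ contains the standard lifts $T_x$ for $x\in\Wext$, and commuting elements $\theta_\lambda$ for $\lambda\in X$, with $\theta_\lambda=T_{t_\lambda}$ for $\lambda$ dominant.

\begin{claim}\label{braids}
There is a finite subset $\mathfrak B$ of the braid group of $W_f$ such that, for every $x\in\Wext$, each of $T_x$ and $T_{x^{-1}}^{-1}$ has the form $\beta\theta_\lambda\beta'$. Here $\beta,\beta'\in\mathfrak B$, the weight $\lambda$ is dominant or antidominant, and $|\lambda|=O(\ell(x)+1)$.
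\end{claim}

\begin{proof}
Let $m$ be the minimal element of the double coset $W_fxW_f=W_ft_\lambda W_f$, with $\lambda$ dominant. Write $x=amb$ and $t_\lambda=a'mb'$, with $a,b,a',b'\in W_f$ and lengths adding. Then $T_x=T_aT_{a'}^{-1}\theta_\lambda T_{b'}^{-1}T_b$. For the other element, apply this to $x^{-1}$ and invert.
\end{proof}

Let $\Bbbk$ be a field of characteristic not $2$ or $3$, or a localization of $\Z[1/6]$. We use the realization of $W$ on $\Hom(X,\Bbbk)$ in which $-\alpha_{s_0}$ is the highest short root. Let $R=\mathrm{Sym}(X\ot\Bbbk)$, with $X$ in degree $2$. Let $\HC_\Bbbk$ be the additive graded envelope of the diagrammatic category \cite{EW}, with generating objects $B_s$ and grading shift $(1)$. Over a field we also pass to the Karoubi envelope, whose indecomposables are the shifts of the objects $B_w$.

The $p$-canonical basis depends only on the Cartan matrix, up to conjugation by a diagonal matrix \cite[Proposition 2.10]{EH}. So for $p>3$ it is the same for all affine Cartan matrices with Weyl group $W$. In particular, it is the same for our realization and its dual.

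\subsection{{\bf Rouquier complexes}}

Consider the complexes
\[ \Delta_s=\big(B_s\to R(1)\big),\qquad \nabla_s=\big(R(-1)\to B_s\big), \]
where $B_s$ sits in homological degree zero and the differentials are the dots. The identity of $B_s$ defines a chain map $\varphi_s\colon\Delta_s\to\nabla_s$.

For each $w\ne e$ choose a factorization $w=sw'$ with $w'<w$, and define recursively
\begin{equation}\label{recursion}
\Delta_w=\Delta_s\ot\Delta_{w'},\qquad\nabla_w=\nabla_s\ot\nabla_{w'},\qquad\varphi_w=\varphi_s\ot\varphi_{w'}.
\end{equation}

Now let $\Bbbk$ be a field. Let $\overline\HC_\Bbbk$ be obtained from $\HC_\Bbbk$ by killing positive degree polynomials in the leftmost region, and let $\DC_\Bbbk=K^b(\overline\HC_\Bbbk)$. Its Grothendieck group is $\HB$, and the classes $H_w=[\Delta_w]$ form the standard basis. The map $\varphi_w$ is nonzero in $\DC_\Bbbk$, because it is an isomorphism modulo the objects $B_y(n)$ with $y<w$.

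\subsection{{\bf A criterion}}

Let $\DC_\Bbbk^\vee$ be the same category for the dual realization, and put $\langle1\rangle=(-1)[1]$. We quote two results.
\begin{itemize}
\item The category $\DC^\vee_\Bbbk$ has a bounded \emph{perverse} t-structure \cite{AR,ARV}. An object $M$ lies in the heart if and only if $\Hom(M,\nabla_y\langle n\rangle[i])$ and $\Hom(\Delta_y\langle n\rangle,M[i])$ vanish for all $y$, all $n$, and $i<0$. The heart is a graded highest weight category for the Bruhat order and the shift $\langle1\rangle$. Its standard and costandard objects are $\Delta_w$ and $\nabla_w$, and we call its simple objects $\IC_w$.
\item There is a triangulated equivalence $\DC_\Bbbk\cong\DC^\vee_\Bbbk$ which takes $(1)$ to $\langle1\rangle$, $\Delta_w$ to $\Delta_{w^{-1}}$, and $\nabla_w$ to $\nabla_{w^{-1}}$. This is the Koszul duality of \cite{AMRW}, followed by flipping diagrams left to right.
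\end{itemize}
Transporting the t-structure, we obtain a heart in $\DC_\Bbbk$ which is a graded highest weight category for the shift $(1)$. Its simple objects are the shifts of
\[ \LC_w^\Bbbk=\mathrm{Im}\big(\varphi_w\colon\Delta_w\to\nabla_w\big). \]

\begin{prop}\label{criterion}
Let $p>3$. If $[\LC_w^{\mathbb F_p}]=[\LC_w^\Q]$ in $\HB$ for all $w$ with $\ell(w)\le L$, then $\pb_w=b_w$ for all such $w$.
\end{prop}

\begin{proof}
We work in $\DC^\vee$. Over $\Q$ we have $\IC_w=B_w$, by Soergel's conjecture. So the hypothesis says that $[\IC_w]=b_w$ over $\mathbb F_p$ too. From now on the field is $\mathbb F_p$ and all elements have length at most $L$.

We have $H_x\in b_x+\sum_{y<x}v\Z[v]b_y$. Since $\langle1\rangle$ acts on classes by $-v^{-1}$, the only composition factor of $\Delta_x$ of the form $\IC_y\langle0\rangle$ is its head. Applying the bar involution, the only such factor of $\nabla_x$ is its socle. A nonsplit extension with head $\IC_x$ and socle $\IC_y$ is a quotient of $\Delta_x$ if $y\not>x$, and a subobject of $\nabla_y$ if $y>x$. Hence $\Ext^1(\IC_x,\IC_y)=0$ for all $x,y$.

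We show that $B_w\cong\IC_w$ by induction. Suppose this holds for $x$, and $xs>x$. The character $b_xb_s$ of $B_xB_s$ is $b_{xs}$ plus a $\Z$-linear combination of lower $b_y$. Its coefficients in the standard basis therefore lie in $\Z[v]$. These coefficients are the graded dimensions of the spaces of maps to $\nabla_y$ and from $\Delta_y$, all of which live in homological degree zero. So $B_xB_s$ is perverse. Its character shows that every composition factor has the form $\IC_y\langle0\rangle$, so it is semisimple. Thus $\IC_{xs}$ is a summand of $B_xB_s$, and it can only be $B_{xs}$.
\end{proof}

\section{The Grothendieck resolution}\label{sec-groth}

\subsection{{\bf The braid group action and the tilting bundle}}

Let $\tg=G\times^B\bo$, with its maps $\pi\colon\tg\to\g$ and $\tg\to\ta$. The second map is smooth, and its zero fiber is the Springer resolution $\tN=T^*(G/B)$. Let $\SC=\Q[\g]$, so that $\SC$ and $R=\Q[\ta]$ both act on sheaves on $\tg$. The two actions agree on $Z=\SC^G=R^{W_f}$. The group $\Gm$ acts by dilation, placing linear functions in degree $2$. The line bundle $\OC(\lambda)$ is globally generated when $\lambda$ is dominant.

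From now on \emph{graded} means graded by the characters of $T\times\Gm$. We call the two components the \emph{weight} and the \emph{degree}. Let $D(\tg)$ be the bounded derived category of $T\times\Gm$-equivariant coherent sheaves. A \emph{transform} will mean an integral transform of $D(\tg)$ whose kernel is a $G\times\Gm$-equivariant complex supported on $\tg\times_\g\tg$.

\begin{thm}[\cite{BR1}; \cite{BM}, sections 1.3, 1.5, 2.3--2.5 and 5.2]\label{package}\leavevmode
\begin{enumerate}
\item The braid group of $\Wext$ acts weakly on $D(\tg)$ by $\SC$-linear transforms. The element $\theta_\lambda$ acts by tensoring with $\OC(\lambda)$. For $s\in W_f$ simple, $T_s\OC$ is a grading shift of $\OC$.
\item For $s\in S$ there is a transform $\Xi_s$, with distinguished triangles of kernels
\begin{equation}\label{triangles}
T_s^{-1}\to\Xi_s\to\mathrm{id}(1),\qquad\mathrm{id}(-1)\to\Xi_s\to T_s.
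\end{equation}
For $s\ne s_0$, it is a grading shift of push-pull along the map to the partial Grothendieck resolution for $s$. For $s_0$, it is the conjugate of such a $\Xi_s$ by a braid conjugating $T_s$ to $T_{s_0}$.
\item There is a vector bundle $\EC$, a finite direct sum of objects $\Xi_{s_1}\cdots\Xi_{s_k}T_\omega\OC$ with $\omega\in\Omega$, which is a tilting generator. The algebra $A=\End(\EC)$ has finite global dimension, and $\RHom(\EC,-)$ identifies $D(\tg)$ with the bounded derived category of finitely generated graded right $A$-modules. Each $\Xi_s$ preserves projective modules.
\end{enumerate}
\end{thm}

Here $\Hom$ denotes the graded space of all maps, equivariant or not. The canonical bundle of $\tg$ is trivial, so Grothendieck duality shows that $\RHom_\SC(A,\SC)$ is concentrated in degree zero. Thus $A$ is free of finite rank over $\SC$. We fix a homogeneous basis.

Let $\PC$ be the category of finitely generated graded projective $A$-modules. We identify it with the category of summands of sums of shifts of $\EC$, so that $D(\tg)=K^b(\PC)$. Write $\EC=\bigoplus_i\EC_i$ as a sum of indecomposables of $\PC$, with idempotents $e_i\in A$.

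\subsection{{\bf The action of the Hecke category}}

The following is known in several forms \cite{Dodd,MR,BR2}. We recall the argument for the form we need.

\begin{prop}\label{action}
The category $\HC_\Q$ acts on $\PC$, $\SC$-linearly and compatibly with grading shifts. The object $B_s$ acts by $\Xi_s$, and polynomials in the leftmost region act through $R\to A$. For $P\in K^b(\PC)$ one has $\nabla_wP\cong T_wP$ and $\Delta_wP\cong T_{w^{-1}}^{-1}P$.
\end{prop}

\begin{proof}
The preimage of the regular locus $\g^{\rm reg}$ is $\tg^{\rm reg}=\g^{\rm reg}\times_{\ta/W_f}\ta$, and its complement has codimension two. Consider the $G\times\Gm$-equivariant sheaves on $\tg^{\rm reg}\times_\g\tg^{\rm reg}$ which are locally free over each factor. They form a monoidal category under convolution, acting on vector bundles on $\tg^{\rm reg}$.

Restriction to the Kostant slice turns such a sheaf into a graded $R\ot_ZR$-module with an action of the regular centralizer, and this is fully faithful. Over the generic point of $\ta$, the centralizer becomes $T$, and $\ta\times_{\ta/W_f}\ta$ splits into pieces indexed by $W_f$. So the localized bimodule acquires a decomposition indexed by $\Wext$. By flatness, a bimodule map is equivariant exactly when it respects this decomposition. We obtain a full monoidal subcategory of Abe's category of bimodules; compare \cite[section 2]{BR2}.

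The kernel of $T_x$ restricts to a shift of the standard bimodule for $x$. The kernel of $\Xi_s$ restricts to Abe's object $B_s$, directly for $s\ne s_0$ and by conjugation for $s_0$. By \cite{Abe} there is a monoidal functor from $\HC_\Q$ with these values on the generating objects. So $\HC_\Q$ acts on vector bundles on $\tg^{\rm reg}$.

The functors $\Xi_s$ preserve $\PC$, and maps of vector bundles extend uniquely across codimension two. Hence the action extends to $\PC$. The maps $\Xi_s\to\mathrm{id}(1)$ and $\mathrm{id}(-1)\to\Xi_s$ of \eqref{triangles} restrict to nonzero multiples of the dots, because the dots span their morphism spaces. So $\Delta_s$ and $\nabla_s$ act as $T_s^{-1}$ and $T_s$.
\end{proof}

Accordingly, for any $x\in\Wext$ we write $\nabla_x$ and $\Delta_x$ for the functors $T_x$ and $T_{x^{-1}}^{-1}$.

\subsection{{\bf Integral forms}}\label{integral}

We regard an object of $\PC$ as a graded free module together with an idempotent matrix, and a morphism as a matrix over $A$. Choose such a presentation of each $\Xi_s\EC$. Then $\Xi_s$ acts by replacing every matrix entry $a$ by a block $\rho_s(a)$, where $\rho_s$ is a fixed $\SC$-linear map. Each generating morphism of $\HC$ acts on $\EC$ by a fixed matrix, and this determines its action on all of $\PC$.

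Use a Chevalley basis to give $\SC$ an integral form, and choose integral homogeneous generators $I_1,\ldots,I_r$ of $Z$. Now choose a multiple $n_0$ of $6$ such that the following hold over $\Z[1/n_0]$.
\begin{itemize}
\item The unit and structure constants of $A$, the map $R\to A$, the idempotents $e_i$, the maps $\rho_s$, and the matrices of the generating morphisms are all defined.
\item The quotient of the polynomial ring on $\ta$ by the restrictions of $I_1,\ldots,I_r$ vanishes in degrees above $2N$.
\end{itemize}
These are finitely many conditions. The defining relations of $\HC$ hold over $\Z[1/n_0]$, because they hold over $\Q$. So whenever $n_0$ is invertible in $\Bbbk$, we get an algebra $A_\Bbbk$, a category $\PC_\Bbbk$, and an action of $\HC_\Bbbk$ on $\PC_\Bbbk$, all compatible with base change. We will need no geometric interpretation of them.

\section{An exact functor}\label{sec-functor}

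\subsection{{\bf Definition}}

For $\alpha>0$, let $x_\alpha$ and $y_\alpha$ be the coordinates on $\g$ dual to $\g_\alpha$ and $\g_{-\alpha}$. Their weights are $-\alpha$ and $\alpha$, and the $x_\alpha$ cut out $\bo$. The local cohomology of $\SC$ along $\bo$ lives in cohomological degree $N$, where it equals
\[ M=\Q[\ta][y_\alpha]\ot\bigoplus_{n_\alpha\ge1}\Q\cdot\prod_{\alpha>0}x_\alpha^{-n_\alpha}. \]
Thus $R\Gamma_\bo(-)[N]\cong(-)\ot^L_\SC M$. The monomial basis defines $M$ over any ring.

A weight space $M_\mu$ involves only finitely many monomials in the $x_\alpha$ and $y_\alpha$, and their exponents are $O(|\mu|+1)$. Filter it by total degree in these variables. On the associated graded module, each $I_k$ acts by its restriction to $\ta$. This has two consequences.
\begin{enumerate}
\item[(M1)] Over $\Q$, the space $M_\mu$ is free of finite rank over $Z$.
\item[(M2)] Over any $\Z[1/n_0]$-algebra, $M_\mu/(I_1,\ldots,I_r)M_\mu$ lives in degrees $O(|\mu|+1)$.
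\end{enumerate}

\begin{defn}
For $P\in\PC_\Bbbk$ and $Y\in\HC_\Bbbk$, let
\[ F_i(P)=\Bbbk\ot_R\big(Pe_i\ot_\SC M\big),\qquad F_{ij}(Y)=F_i(Y\EC_j). \]
\end{defn}

The functor $F_{ij}$ kills positive degree polynomials in the leftmost region. Applied termwise, it gives a triangulated functor from $\DC_\Bbbk$ to complexes of graded vector spaces. Each weight component $F_{ij}(-)_\mu$ commutes with $(1)$. For the rest of this chapter $\Bbbk=\Q$.

\subsection{{\bf Standard and costandard objects}}

\begin{prop}\label{concentrated}
For all $w\in W$, the complexes $F_{ij}(\Delta_w)$ and $F_{ij}(\nabla_w)$ have cohomology only in homological degree zero.
\end{prop}

\begin{proof}
Call a complex $C$ of graded $\SC$-modules \emph{good} if $C\ot_\SC^LM$ has cohomology only in homological degree zero, with weight spaces free of finite rank over $Z$. Goodness is preserved by grading shifts, extensions and summands.

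First we show that $R\Gamma(\tg,\OC(\lambda))$ is good for every $\lambda$. Let $\Lambda=\tN\cap\pi^{-1}(\bo)$. Then
\[ \Q\ot^L_R R\Gamma(\tg,\OC(\lambda))\ot^L_\SC M\cong R\Gamma_\Lambda(\tN,\OC(\lambda))[N]. \]
The variety $\Lambda$ is the union of the conormal bundles to the Schubert cells. Each of these is smooth of codimension $N$, and is closed in an affine open subset of $\tN$, namely the cotangent bundle of a translate of the big cell. So the local cohomology of a line bundle along each piece lives in degree $N$. Ordering the cells by dimension filters $\Lambda$ by closed subsets, so the same holds for $\Lambda$.

Now a weight space of $R\Gamma(\tg,\OC(\lambda))\ot^L_\SC M$ is a complex of graded $R$-modules, with finitely generated total cohomology by (M1). We have shown that its derived fiber at the origin lives in homological degree zero. Its minimal free resolution is therefore a single free $R$-module in that degree. Since $R$ is free over $Z$, goodness follows.

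Next, $R\Gamma(\Delta_x\OC)$ is good for every $x\in\Wext$. Indeed, the braid group of $W_f$ fixes $\OC$ up to grading shift, and hence also fixes the functor $R\Gamma=\RHom(\OC,-)$ up to grading shift. Claim \ref{braids} reduces us to the case of a line bundle.

Let $\mathcal C$ be the closure of $\{\Delta_x\OC\}_{x\in\Wext}$ under grading shifts, extensions and summands. Then $R\Gamma$ is good on $\mathcal C$. For any $\GC$, the object $\Delta_x\Xi_s\GC$ is an extension of grading shifts of $\Delta_x\GC$ and $\Delta_{xs}\GC$. To see this, use the first triangle in \eqref{triangles} if $xs>x$, and the second otherwise. By Theorem \ref{package}(3) and induction, $\Delta_w\EC\in\mathcal C$. The same argument on the other side shows that $\mathcal C$ is stable under each $\Xi_s$, and it is visibly stable under each $T_\omega$. Since $\Xi_s$ is self-adjoint,
\[ \RHom(\Xi_{s_1}\cdots\Xi_{s_k}T_\omega\OC,\Delta_w\EC)\cong R\Gamma(T_\omega^{-1}\Xi_{s_k}\cdots\Xi_{s_1}\Delta_w\EC) \]
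is good. Therefore $\RHom(\EC_i,\Delta_w\EC_j)$ is good.

Finally, consider a weight space of the complex $(\Delta_w\EC_j)e_i\ot_\SC M$. Its terms are free over $Z$ by (M1), as $A$ is free over $\SC$. Its only cohomology group is also free over $Z$. A graded $R$-module which is free of finite rank over $Z$ has depth $r$, and so is free over $R$. Applying $\Q\ot_R(-)$ therefore creates no new cohomology. The proof for $\nabla_w$ is the same, with the roles of the two triangles exchanged.
\end{proof}

\subsection{{\bf Characters}}

For $Y\in\HC_\Q$, let $c_{ij}(Y)\in\Z[X][v^{\pm1}]$ be the graded rank of the free $\SC$-module $\Hom(\EC_i,Y\EC_j)$. Extend this linearly to $\HB$. Let $q$ be the power of $v$ which records degree $2$. We saw above that the weight spaces of $Pe_i\ot_\SC M$ are free over $R$. So the Euler characteristic of $F_{ij}$ on a class $h\in\HB$ is
\begin{equation}\label{character}
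\chi_{ij}(h)=c_{ij}(h)\prod_{\alpha>0}\frac{q^{-1}e^\alpha}{(1-qe^\alpha)(1-q^{-1}e^\alpha)}.
\end{equation}

Let $\HB_{\le L}$ be the $\Z[v^{\pm1}]$-span of the $H_w$ with $\ell(w)\le L$. Let $X_L$ be the finite set of weights $\nu+2\rho$, where $\nu$ occurs in some $c_{ij}(H_w)$ with $\ell(w)\le L$, and $2\rho$ is the sum of the positive roots.

\begin{lemma}\label{detect}
If $h\in\HB_{\le L}$ is nonzero, then the coefficient of $e^\mu$ in $\chi_{ij}(h)$ is nonzero for some $i,j$ and some $\mu\in X_L$.
\end{lemma}

\begin{proof}
The Grothendieck group of $D(\tg)$ contains $K^{G\times\Gm}(\tg)=\Z[X][v^{\pm1}]$. This is the polynomial representation of $\HB$, which is faithful \cite[chapter 7]{CG}. The shifts of the $\EC_j$ span the Grothendieck group, so $h[\EC_j]\ne0$ for some $j$.

Simple graded $A$-modules have finite projective resolutions. So the graded Cartan matrix of $A$ is invertible over the fraction field of $\Z[X][v^{\pm1}]$, and hence $c_{ij}(h)\ne0$ for some $i$. Let $\nu$ be a weight of least height in $c_{ij}(h)$. By \eqref{character}, the coefficient of $e^{\nu+2\rho}$ in $\chi_{ij}(h)$ is $q^{-N}$ times the coefficient of $e^\nu$ in $c_{ij}(h)$.
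\end{proof}

\section{Small matrices}\label{sec-small}

The complex $\Delta_w\EC_j$ is exponentially large as written. In this chapter we replace it by a small one, keeping track of the denominators that this costs.

\subsection{{\bf Linear algebra}}

Our constructions depend on $L\ge2$, and on auxiliary data such as an element of length at most $L$. A quantity is \emph{small} if it is bounded by $KL^{cd}$, uniformly in the auxiliary data. Here $K$ may depend on $G$, but $c$ is absolute. A rational matrix is \emph{small} if it has a small number of rows and columns, and has the form $\frac1nY$, where $n$ and the entries of $Y$ are integers with a small number of digits.

\begin{lemma}\label{linalg}\leavevmode
\begin{enumerate}
\item Sums and tensor products of two small matrices are small. So is a product of at most $L$ small matrices.
\item The kernel of a small matrix has a small basis. A solvable small linear system has a small solution.
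\item For a small matrix $Y$ there is a positive integer $n$, with $\log n$ small, such that for $p\nmid n$ the matrix $Y$ can be reduced modulo $p$ without changing its rank.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose the matrices are integral, with at most $m$ rows and columns, and entries at most $H$ in absolute value. A product of $L$ of them has entries at most $(mH)^L$, and denominators multiply. Every minor is at most $(mH)^m$. Now use Cramer's rule for (2). For (3), multiply the denominator by a nonzero minor of maximal size.
\end{proof}

Each use of this lemma increases $c$. We will only ever apply it an absolutely bounded number of times in succession.

An object of $\PC$ or a morphism in $\PC$ is \emph{small} if
\begin{itemize}
\item the underlying free modules have small rank,
\item their generators have weights and degrees $O(L)$, and
\item the matrices involved have small coordinate vectors, in the basis of $A$ given by monomials in $\SC$ times the fixed $\SC$-basis.
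\end{itemize}
A complex is \emph{small} if it has small terms and differentials, and lives in a range of homological degrees depending only on $G$.

The part of $A$ in degrees $O(L)$ has dimension $O(L^d)$. So composition with a small morphism is given by a small rational matrix. The same is true of the substitution $\rho_s$. In particular, $\Delta_sP$ and $\nabla_sP$ are small when $P$ is.

\begin{lemma}\label{equivalence}
If two small complexes are homotopy equivalent, then there are small mutually inverse homotopy equivalences between them, with small homotopies.
\end{lemma}

\begin{proof}
Chain maps are the solutions of a small linear system, so they have a small basis $u_1,\ldots,u_n$. Let $u=\sum t_ku_k$. By Nakayama's lemma, $u$ is an equivalence if and only if $\mathrm{Cone}(u)\ot_\SC\Q$ is acyclic. This complex has small total dimension $m$, and it is acyclic exactly when its total differential has the largest possible rank $m/2$.

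An equivalence exists, so some minor of size $m/2$ is a nonzero polynomial in the $t_k$. Its degree is at most $m$, so it is nonzero at some point of $\{0,\ldots,m\}^n$. This gives a small equivalence $u$. With $u$ fixed, an inverse and the two homotopies are the solutions of a small linear system.
\end{proof}

\subsection{{\bf Small models for Rouquier complexes}}

\begin{prop}\label{models}
For $\ell(w)\le L$, the complexes $\Delta_w\EC_j$ and $\nabla_w\EC_j$ are homotopy equivalent to small complexes.
\end{prop}

\begin{proof}
By Claim \ref{braids} and Proposition \ref{action}, it is enough to treat $\Psi(\OC(\lambda)\ot\GC)$. Here $\Psi$ is a fixed transform, $\GC$ is a fixed object, and $\lambda$ is dominant or antidominant with $|\lambda|=O(L)$. The idea is to resolve all these objects at once.

Suppose that $\lambda$ is dominant. Consider the ring
\[ C=\bigoplus_{\lambda\text{ dominant}}C_\lambda,\qquad C_\lambda=\Gamma(G/B,\OC(\lambda)). \]
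It is generated by finitely many weight vectors, taken from the $C_\lambda$ with $\lambda$ fundamental. Restriction to the big cell embeds each $C_\lambda$ in a polynomial ring in $N$ variables, compatibly with multiplication. We may assume that the generators have integer coefficients.

Choose a basis of each $C_\lambda$ consisting of products of generators. For $|\lambda|=O(L)$, these are polynomials of degree $O(L)$ whose coefficients have $O(L)$ digits. There are $O(L^N)$ of them, and their weights are $O(L)$. By Lemma \ref{linalg}(2), multiplication by any fixed element of $C$ has a small matrix on $C_\lambda$.

The sum $\bigoplus_\lambda\OC(\lambda)$ over dominant weights is a quotient of $\OC\ot C$, so it is a coherent sheaf on $\tg\times\operatorname{Spec}C$. Tensor it with $\GC$, and apply $\Psi$ and $\RHom(\EC,-)$ in the first factor. By properness, the result is a bounded complex of $A\ot C$-modules with finitely generated cohomology, carrying an extra grading by $\lambda$.

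Fix, once and for all, a bounded above resolution $\mathbf P$ of this complex by graded free $A\ot C$-modules of finite rank. Its component $\mathbf P_\lambda$ is a complex of free $A$-modules representing $\Psi(\OC(\lambda)\ot\GC)$. By our choice of bases, it is small in any fixed range of homological degrees.

It remains to cut off the tail. Let $m$ be the lowest degree in which $\mathbf P$ has cohomology, minus the global dimension of $A$. Then the cokernel of $\partial\colon\mathbf P_\lambda^{m-1}\to\mathbf P_\lambda^m$ is projective. So the linear equation $\partial h\partial=\partial$ has a solution $h$, and hence a small solution. Replace $\mathbf P_\lambda^m$ by the image of the idempotent $1-\partial h$, and delete the terms below it. The result is a small model.

For antidominant $\lambda$, let $\mathbb D=R\mathcal Hom(-,\OC)$. By Grothendieck duality, $\mathbb D\Psi\mathbb D$ is again a transform. Moreover $\mathbb D\EC$ is a tilting generator, with endomorphism ring $A^{\rm op}$. The dominant case gives a small model for $(\mathbb D\Psi\mathbb D)(\OC(-\lambda)\ot\mathbb D\GC)$ in terms of $\mathbb D\EC$. Now dualize, which transposes the matrices.
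\end{proof}

In particular, the weights in $X_L$ are $O(L)$.

\subsection{{\bf The canonical morphism}}

Small objects do not suffice, since we must also control $\varphi_w$. This takes $L$ steps. Fortunately each step is linear in the result of the previous one, so the numbers of digits only add.

\begin{prop}\label{smallmap}
There is a multiple $n_1$ of $n_0$, with $\log n_1$ small, such that the following holds for every $j$ and every $w$ with $\ell(w)\le L$. The morphism $\varphi_w\colon\Delta_w\EC_j\to\nabla_w\EC_j$ is isomorphic, in the homotopy category of $\PC_{\Z[1/n_1]}$, to a small chain map $f_w\colon P_w\to Q_w$ of small complexes.
\end{prop}

\begin{proof}
Fix $j$. Let $P_w$ and $Q_w$ be the small models of Proposition \ref{models}, with $P_e=Q_e=\EC_j$. Let $w=sw'$ be the chosen factorization. Lemma \ref{equivalence} provides small homotopy equivalences
\[ u_w\colon P_w\to\Delta_sP_{w'},\qquad u'_w\colon\nabla_sQ_{w'}\to Q_w. \]
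The models were constructed independently of each other, so the bounds here are uniform in $w$.

Let $n_1$ be $n_0$ times the product of the denominators of all these complexes, equivalences, inverses and homotopies, over all $w$ and $j$. There are $O(L^r)$ elements $w$, so $\log n_1$ is small.

Let $f_e$ be the identity, and define
\[ f_w=u'_w\circ(\varphi_s\ot f_{w'})\circ u_w. \]
The functors $\Delta_s$ and $\nabla_s$ are defined over $\Z[1/n_1]$, where they preserve homotopy equivalences. By \eqref{recursion} and induction, $f_w$ is isomorphic to $\varphi_w$ over this ring.

The assignment $f_{w'}\mapsto f_w$ is linear. Its matrix is built from $u_w$, $u_w'$ and $\rho_s$, and is small. So the coordinate vector of $f_w$ is obtained from that of $f_e$ by applying at most $L$ small matrices. It is small by Lemma \ref{linalg}(1).
\end{proof}

\section{Soergel's conjecture modulo $p$}\label{sec-proof}

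\subsection{{\bf The main theorem}}

\begin{proof}[Proof of Theorem \ref{main}]
For all $i,j$, all $\mu\in X_L$, and all $w$ with $\ell(w)\le L$, consider the three complexes
\[ F_i(P_w)_\mu,\qquad F_i(Q_w)_\mu,\qquad F_i(\mathrm{Cone}\,f_w)_\mu \]
over $\Z[1/n_1]$. Their formation commutes with base change. The $I_k$ act through positive degree elements of $R$, so by (M2) these complexes live in degrees $O(L)$.

In each degree, every term is the cokernel of a small matrix. Namely, take the corresponding graded piece of $(\text{free module})\ot_\SC M$, which has small rank. Then divide by the images of the complementary idempotents and of the generators of $R$. The differentials are induced by small matrices. So the dimensions of the cohomology groups, over any field, are determined by the ranks of a small number of small block matrices.

Let $D_L$ be $n_1$ times the product of the integers attached to these matrices by Lemma \ref{linalg}(3). Then $\log D_L$ is small, as required.

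Let $p\nmid D_L$. The three complexes have the same graded cohomology dimensions over $\mathbb F_p$ and over $\Q$. Write $F$ for any one of the functors $F_{ij}(-)_\mu$ with $\mu\in X_L$. By Propositions \ref{smallmap} and \ref{concentrated}, and the long exact sequence of the cone, we know the following for $\ell(w)\le L$.
\begin{enumerate}
\item[(a)] Over both fields, $F(\Delta_w)$ and $F(\nabla_w)$ are concentrated in homological degree zero.
\item[(b)] The graded dimension of $H^0F(\Delta_w)$, and that of the image of $H^0F(\varphi_w)$, are the same over both fields.
\end{enumerate}

Over either field, $F(\LC_w)$ is concentrated in homological degree zero. We prove this by induction on $w$. The kernel of $\Delta_w\to\LC_w$ and the cokernel of $\LC_w\to\nabla_w$ are filtered by shifts of $\LC_y$ with $y<w$, so $F$ sends both to degree zero. By (a), the first fact places $F(\LC_w)$ in degrees $\le0$, and the second places it in degrees $\ge0$.

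The same exact sequences now show that $H^0F(\LC_w)$ is the image of $H^0F(\varphi_w)$. By (b), its graded dimension is the same over both fields. Also by (b), over either field the Euler characteristic of $F$ on $\HB_{\le L}$ is the coefficient of $e^\mu$ in $\chi_{ij}$.

Therefore the element $[\LC_w^{\mathbb F_p}]-[\LC_w^\Q]$ of $\HB_{\le L}$ is killed by all these coefficients. It is zero by Lemma \ref{detect}. Proposition \ref{criterion} finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{almostall}]
A prime $p\le x$ which violates (1) divides $D_L$ for $L=\lceil x^\gamma\rceil$. The number of prime factors of $D_L$ is at most $\log_2D_L=O(x^\epsilon)$. For (2), take $L=\lceil(\log p)^\gamma\rceil$. Then $\log D_L=O((\log p)^\epsilon)$, so $D_L<p$ once $p$ is large.
\end{proof}

\begin{remark}\label{upper}
No range longer than a multiple of $p$ is possible. For $p$ good, the spherical parity sheaves on the affine Grassmannian correspond to tilting modules under the geometric Satake equivalence \cite{MR}. If $\alpha$ is a dominant root, the Weyl module of highest weight $p\alpha$ is not simple, and so is not tilting. Hence $\pb_w\ne b_w$ for the longest element $w$ of $W_ft_{p\alpha}W_f$, which has length $O(p)$. In particular, $\log D_L$ must grow at least linearly.
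\end{remark}

\subsection{{\bf Torsion and tilting modules}}

\begin{cor}
Consider the Schubert varieties of dimension at most $L$ in the affine flag variety with Weyl group $W$. At most $O(L^{c\dim G})$ primes occur as torsion in the stalks and costalks of their integral intersection cohomology complexes.
\end{cor}

\begin{proof}
The character of the indecomposable parity sheaf for $w$ is $\pb_w$ \cite{RW}. This sheaf lifts to a parity sheaf over $\Z_p$, whose stalks and costalks are free \cite{JMW}. If $\pb_w=b_w$, they satisfy the strict degree bounds which characterize the intersection cohomology complex. So every torsion prime divides $D_L$.
\end{proof}

Any character formula written in terms of affine $p$-Kazhdan-Lusztig polynomials, parabolic or not, now has a range in which the ordinary polynomials may be used. Here is one instance. For $p$ larger than the Coxeter number, the multiplicities of Weyl modules in the tilting module $T(w\cdot0)$ are the values at $1$ of antispherical $p$-Kazhdan-Lusztig polynomials \cite{AMRW}. With ordinary polynomials, the same formula is Soergel's character formula for quantum tilting modules \cite{Soe}. By Corollary \ref{almostall}, for almost all $p$ the two agree whenever $\ell(w)\le p^\gamma$. This covers highest weights up to a constant times $p^{1+\gamma}$, where Andersen had proposed $p^2$.

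\end{document}
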